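\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\arabic*), itemsep=0.7ex}

\DeclareMathOperator{\mroot}{\mathsf{root}}
\newcommand{\pcom}{\operatorname{\mathsf{pow\text{-}com}}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\title{A short proof of the structure theorem\\ for low complexity subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Espinoza answered the $\cS$-adic conjecture by characterizing the minimal subshifts of linear-growth complexity, and those of nonsuperlinear-growth complexity, in terms of the sequences of substitutions that generate them.
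We give a short and self-contained proof of both characterizations, including recognizability and the bound on the alphabets.
It rests on a single merging procedure, adapted from the recompression method of text compression, which runs on any infinite minimal subshift.
The complexity hypothesis enters only through one counting argument.
The proof also gives much smaller constants.
\end{abstract}

\section{Introduction}

\subsubsection*{Structure theorems}

Many subshifts of zero entropy can be desubstituted infinitely often, and the substitutions that appear describe the system.
The model is the analysis of Sturmian sequences by Morse and Hedlund \cite{MH40}.
The $\cS$-adic conjecture asks for a description of this kind for all subshifts whose complexity function $p_X$ grows at most linearly; see \cite{DLR12} for its history.
Ferenczi \cite{Fer96} proved that the minimal ones are $\cS$-adic, Leroy \cite{Ler14} characterized those with $1\leq p_X(n+1)-p_X(n)\leq 2$, and Donoso, Durand, Maass and Petite \cite{DDMP21} showed that nonsuperlinear complexity forces finite topological rank.
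A characterization of the whole class was found by Espinoza \cite{Esp23}, and the purpose of this article is to give a simple proof of it.
The notation in the statements is recalled in Section~\ref{sec:prelim}.

\begin{theo}[\cite{Esp23}] \label{theo:L}
Let $X$ be a minimal subshift.
Then $\limsup_{m} p_X(m)/m<\infty$ if and only if $X$ is generated by an $\cS$-adic sequence $\bsigma=(\sigma_n\colon\cA_{n+1}\to\cA_n^+)_{n\geq0}$ for which there is $d\geq1$ such that, for all $n\geq0$:
\begin{enumerate}[label=$(\cP_{\arabic*})$]
    \item $\#\mroot\sigma_{[0,n)}(\cA_n)\leq d$;
    \item $|\sigma_{[0,n)}(a)|\leq d\,|\sigma_{[0,n)}(b)|$ for all $a,b\in\cA_n$;
    \item $|\sigma_n(a)|\leq d$ for all $a\in\cA_{n+1}$.
\end{enumerate}
When these conditions hold and $X$ is infinite, $\bsigma$ and $d$ can be chosen so that, in addition, $\bsigma$ is recognizable and $\#\cA_n\leq d\cdot\pcom(X)$ for all $n$.
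\end{theo}

\begin{theo}[\cite{Esp23}] \label{theo:NSL}
Let $X$ be a minimal subshift.
Then $\liminf_{m} p_X(m)/m<\infty$ if and only if $X$ is generated by an $\cS$-adic sequence satisfying $(\cP_1)$ and $(\cP_2)$ for some $d\geq1$ and all $n\geq0$.
The last assertion of Theorem~\ref{theo:L} holds here too.
\end{theo}

In \cite{Esp23} the bound on the alphabets is $d\cdot\pcom(X)^4$, so the statements above are slightly stronger than the original ones.
The factor involving $\pcom(X)$ cannot simply be dropped from Theorem~\ref{theo:L}, by an example in \cite[Section 10]{Esp23}.

The only earlier proof that we know of is the one in \cite[Sections 3--9]{Esp23}.
At each scale it starts from the coding by right-special words and improves it four times, through a detailed study of periodic factors.
It then joins the codings of different scales by connecting morphisms and follows the roots along them.
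The proof below uses neither special words nor the Fine--Wilf theorem, and its codings are nested by construction.

We obtain both theorems from Theorem~\ref{theo:general}, which attaches one $\cS$-adic sequence to every infinite minimal subshift.
That sequence always satisfies $(\cP_2)$ with constant $8$ and $(\cP_3)$ with constant $16$.
If $p_X(m)\leq\kappa m$ for all $m$, with $\kappa\geq2$, it has $O(\kappa\log\kappa)$ roots at each level.
The bounds of \cite{Esp23} for all three conditions are superexponential in $\kappa$.

\subsubsection*{Strategy of the main proofs}

We cut the points of $X$ into letters and then merge adjacent blocks, in stages.
Stage $n$ raises the minimal length of a block from $2^n$ to $2^{n+1}$.
It first merges each run of equal short blocks, then pairs adjacent short blocks, and finally attaches each remaining short block to its right neighbor.
At level $n$ every block therefore reads $\alpha u^k$, with $\alpha$ and $u$ of length $O(2^n)$.

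The cuts of level $n$ are given by a local rule, of some radius $r_n$.
Since they are at least $2^n$ apart, the number $M_n$ of their possible neighborhoods is at most $p_X(7r_n)/2^n$.
Conversely, the pairing can be done one binary digit at a time, so that stage $n$ increases the radius by only $O(2^n(1+\log M_n))$.
Because of the logarithm, these two estimates together bound $M_n$ at every scale where the complexity is linear.
It remains to slice each long power $u^k$ into powers of $u$ of length about $2^n$, which creates no root other than that of $u$.

The merging of runs and pairs is the \emph{recompression} of Je\.z \cite{Jez15}, which goes back to \cite{MSU97}.
The idea of merging only short blocks is the \emph{restricted recompression} of Kociumaka, Radoszewski, Rytter and Wale\'n \cite{KRRW24}, and this is the closest earlier construction.
For a finite word, it gives nested and locally determined sets of cuts whose blocks are short or are powers of short words; see \cite[Proposition 2.1]{EK26} for a summary.
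Kociumaka, Navarro and Prezza \cite{KNP23} bounded the size of the resulting grammar in terms of the factor complexity, and Lemma~\ref{lem:count} is a count of the same kind as theirs.
Separating distinct neighbors by binary digits is a standard device \cite{CV86}; as far as we recall, it also appears in Je\.z's work.
From \cite{Esp23} we take the slicing of runs along powers of two, the idea of counting letters through maximal powers, and the argument for the easy implication.

Restricted recompression controls the total number of cuts, whereas $(\cP_2)$ requires a lower bound on every single block.
What we add is a variant that gives this lower bound, together with the estimate of $M_n$ that makes it affordable.
No result from the works above is used in the proofs.

\subsubsection*{About the organization of the paper}

Section~\ref{sec:prelim} fixes the terminology.
The merging procedure is studied in Section~\ref{sec:first} and the slicing in Section~\ref{sec:second}.
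The theorems are deduced in Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Words and subshifts}

All intervals are intervals of integers.
For a finite alphabet $\cA$, we write $\cA^+$ for the set of nonempty words, $\epsilon$ for the empty word and $\cA^*=\cA^+\cup\{\epsilon\}$.
The \emph{root} $\mroot w$ of $w\in\cA^+$ is the shortest word of which $w$ is a power.
Recall that $\mroot w^k=\mroot w$ for $k\geq1$.

A \emph{subshift} is a nonempty closed set $X\subseteq\cA^\Z$ with $S(X)=X$, where $S$ is the shift.
We assume that every letter of $\cA$ occurs in $X$.
The set of words occurring in $X$ is $\cL(X)$, and $p_X(m)$ is the number of those of length $m$; this function is nondecreasing.
If $X$ is minimal, each word of $\cL(X)$ occurs in all long enough words of $\cL(X)$.
If $X$ is also infinite, none of its points is periodic on a half-line.

For $u\in\cA^+$, let $\Pow_X(u)$ be the set of powers $u^k$, $k\geq1$, such that $vu^kv'\in\cL(X)$ for some words $v,v'\neq u$ of length $|u|$.
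The \emph{power complexity} is $\pcom(X)=\sup_u\#\Pow_X(u)$.
For infinite minimal $X$ it lies in $[1,\infty]$, as one sees by taking a letter for $u$.

\subsection{\texorpdfstring{$\cS$}{S}-adic subshifts}

An \emph{$\cS$-adic sequence} is a sequence $\bsigma=(\sigma_n\colon\cA_{n+1}\to\cA_n^+)_{n\geq0}$ of maps, extended to words and sequences by concatenation, where the $\cA_n$ are finite alphabets.
We write $\sigma_{[n,m)}=\sigma_n\cdots\sigma_{m-1}$, which is the identity when $m=n$.
Let $X^{(n)}_{\bsigma}$ be the set of $y\in\cA_n^\Z$ each of whose factors occurs in $\sigma_{[n,m)}(a)$ for some $m>n$ and $a\in\cA_m$.
The sequence \emph{generates} $X^{(0)}_{\bsigma}$.
It is \emph{recognizable} if, for every $n$, a point $x\in\cA_0^\Z$ has at most one representation
\[
    x=S^k\sigma_{[0,n)}(y),\qquad y\in X^{(n)}_{\bsigma},\quad 0\leq k<|\sigma_{[0,n)}(y_0)|.
\]

\subsection{Parsings}

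\begin{defi}
A \emph{parsing} of a subshift $X$ assigns to each $x\in X$ a set $C(x)\subseteq\Z$ of \emph{cuts}, unbounded in both directions, so that $C(Sx)=C(x)-1$.
A \emph{block} is an interval $[i,e)$ between two consecutive cuts, and its \emph{word} is $x_{[i,e)}$.

The parsing is \emph{typed} if each block carries, compatibly with the shift, a \emph{type} $(\alpha,u)\in\cA^*\times\cA^+$ such that its word is $\alpha u^k$ for some $k\geq1$.
We call $\alpha$ the \emph{head}, $u$ the \emph{base}, and $[i+|\alpha|,e)$ the \emph{core} of the block.
Thus the core consists of $k$ copies of $u$.

A typed parsing has \emph{radius} $r$ if the word $x_{[i-r,i+r)}$ determines whether $i$ is a cut and, if so, the type of the block starting at $i$.
\end{defi}

Once a radius $r$ is fixed, the \emph{context} of a cut $i$ is the word $x_{[i-3r,i+3r)}$.
It determines the cuts in $[i-2r,i+2r]$ and the type of the block starting at $i$.
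Here and below, positions are understood relative to the cut or block under discussion.

\section{The first parsing}
\label{sec:first}

Throughout this section and the next, $X\subseteq\cA^\Z$ is an infinite minimal subshift.

\begin{prop} \label{prop:first}
There are typed parsings $C_n$ of $X$, with $\Z=C_0(x)\supseteq C_1(x)\supseteq\cdots$ for all $x\in X$, having the following properties.
\begin{enumerate}
    \item \label{it:size}
    A $C_n$-block has length at least $2^n$, and its type $(\alpha,u)$ satisfies $|\alpha|\leq2^{n+2}$ and $|u|\leq2^n$.
    \item \label{it:core}
    Consider the core of a $C_{n+1}$-block with base $u$.
    Either it is the core of a $C_n$-block with base $u$, or the copies of $u$ that form it are $C_n$-blocks.
    \item \label{it:inside}
    For $j\leq n$, the word of a $C_n$-block determines the positions and types of the $C_j$-blocks inside it.
    \item \label{it:radius}
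    $C_n$ has radius $r_n$, where
    \[
        r_0=8,\qquad r_{n+1}=r_n+2^{n+3}\bigl(1+\lceil\log_2M_n\rceil\bigr),
    \]
    and $M_n$ is the number of words $x_{[i-3r_n,i+3r_n)}$ with $x\in X$ and $i\in C_n(x)$.
\end{enumerate}
\end{prop}

So $M_n$ is the number of contexts of level $n$.
Note that $r_n\geq2^{n+3}$.
The next proposition is the only place where the complexity is used in the construction.

\begin{prop} \label{prop:bound}
Let $n,c,g\geq0$ be integers such that
\begin{equation} \label{eq:good}
    2^g\geq56(g+c+4)\qquad\text{and}\qquad p_X(2^{n+g})\leq2^{n+g+c}.
\end{equation}
Then $M_n\leq2^{g+c}$.
\end{prop}

\subsection{Construction of the first parsing}

Let $C_0(x)=\Z$, and give the block $[i,i+1)$ the type $(\epsilon,x_i)$.
Suppose that $C_n$ has been built, with radius $r_n$ and with blocks of length at least $\ell=2^n$.
Call a word or a block \emph{short} if its length is less than $2\ell$.
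We obtain $C_{n+1}$ by a finite number of \emph{passes}.
Each pass acts at all positions at once, by the same rule for all $x\in X$, and a block that it does not merge keeps its type.
There are two kinds of passes.

\begin{itemize}
    \item The \emph{run pass} deletes each cut lying between two short blocks with the same word $u$.
    A block formed in this way gets the type $(\epsilon,u)$.
    It is finite because no point of $X$ is periodic on a half-line.

    \item Let $P$ and $Q$ be disjoint sets of words, with all words of $P$ short.
    The \emph{$(P,Q)$-pass} deletes each cut that has a block with word in $P$ on its left and a block with word in $Q$ on its right.
    As $P\cap Q=\emptyset$, two consecutive cuts are never both deleted.
    If the left block has word $w$ and the right block has type $(\alpha,u)$, their union gets the type $(w\alpha,u)$.
\end{itemize}

The word of a short $C_n$-block is determined by the context of its left end, so there are at most $M_n$ such words.
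Give them distinct binary names of length $b=\lceil\log_2M_n\rceil$.
The parsing $C_{n+1}$ is the result of the following $2b+2$ passes.
\begin{enumerate}[label=(\Alph*)]
    \item Apply the run pass.
    \item For each of the $b$ digit positions in turn, let $P_0$ and $P_1$ be the sets of named words having $0$ and $1$, respectively, in that position.
    Apply the $(P_0,P_1)$-pass and then the $(P_1,P_0)$-pass.
    \item Apply the $(P,Q)$-pass in which $P$ consists of all the short words and $Q$ of all the other words.
\end{enumerate}

\subsection{Proof of Propositions \ref{prop:first} and \ref{prop:bound}}

\begin{proof}[Proof of Proposition \ref{prop:first}]
The claims about $C_0$ are clear, so we examine the step from $C_n$ to $C_{n+1}$.

We begin with Items \ref{it:size} and \ref{it:core}.
A block formed by merging has length at least $2\ell$.
Hence, at any time during the step, a short block is a $C_n$-block that has not yet been merged.
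After (A), adjacent short blocks have different words, and so their names differ in some digit.
They cannot both survive (B), since one of the two passes for that digit would merge them.
After (B), then, every short block is followed by a block that is not short, and (C) merges the two.
Thus all $C_{n+1}$-blocks have length at least $2\ell$.

A block formed in (B) is not short, so it takes no further part in (B).
It follows that a $C_{n+1}$-block consists of at most two short blocks followed by a block $B$ that was present after (A), and that it has the same core and base as $B$.
Now $B$ is either a $C_n$-block or a run of equal short $C_n$-blocks, which gives Item \ref{it:core}.
In both cases the base of $B$ has length at most $2\ell$ and its head has length at most $4\ell$.
The new head therefore has length at most $4\ell+2\cdot2\ell=2^{n+3}$, and Item \ref{it:size} follows.

For Item \ref{it:inside}, follow a $C_n$-block through all the passes that lead from $C_0$ to $C_n$.
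Its two ends are never deleted.
The fate of an interior cut depends only on the words of the two adjacent blocks, and these lie inside the given block.
Likewise, a new type depends only on the words and types of the blocks being merged.
By induction on the passes, the cuts and types inside the block are at all times determined by its word.

We turn to Item \ref{it:radius}.
In any of the passes, whether a cut $i$ is deleted depends only on the letters and the cuts within distance $2\ell$ of $i$.
If $i$ survives, the type at $i$ changes only when the block starting at $i$ is short and the cut $i'<i+2\ell$ that ends it is deleted.
The new type is then determined by $x_{[i,i')}$ and the old type at $i'$.
So one pass increases the radius by at most $4\ell$, and the $2b+2$ passes increase it by at most $2^{n+3}(1+b)$.
\end{proof}

\begin{lem} \label{lem:count}
For every $n\geq0$ we have $2^nM_n\leq p_X(7r_n)$.
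\end{lem}
\begin{proof}
Write $r=r_n$.
For each context $v$, choose $x\in X$ having a cut at $0$ with context $v$.
To the pair $(v,t)$, where $t\in[0,2^n)$, associate the word
\[
    (S^tx)_{[-3r-2^n,\,3r)}\in\cL(X).
\]
This word determines the cuts of $S^tx$ in $(-2^n,0]$.
Cuts are at least $2^n$ apart, so the only one is $-t$.
Hence the word determines $t$, and then also $v=(S^tx)_{[-t-3r,-t+3r)}$.
We have found $2^nM_n$ distinct words of length $6r+2^n\leq7r$ in $\cL(X)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
We show by induction on $j\in[0,n]$ that $M_j\leq2^{g+c+n-j}$.
Assume this for all indices $i<j$.
Putting $t=n-i$ and using $\sum_{t\geq1}2^{-t}=1$ and $\sum_{t\geq1}t2^{-t}=2$, we get
\begin{align*}
    r_j&\leq8+\sum_{i<j}2^{i+3}(1+g+c+n-i)\\
    &\leq8+2^{n+3}\sum_{t\geq1}2^{-t}(1+g+c+t)
    \leq2^{n+3}(g+c+4).
\end{align*}
The first inequality in \eqref{eq:good} now gives $7r_j\leq2^{n+g}$.
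By Lemma \ref{lem:count} and the second inequality, $2^jM_j\leq p_X(2^{n+g})\leq2^{n+g+c}$.
\end{proof}

\section{The second parsing}
\label{sec:second}

The blocks of $C_n$ may be very long, and we now slice them.
To tell the two parsings apart, the blocks of the new one are called \emph{pieces}.

\begin{prop} \label{prop:second}
There are parsings $D_n$ of $X$, with $\Z=D_0(x)\supseteq D_1(x)\supseteq\cdots$ for all $x\in X$, such that:
\begin{enumerate}
    \item \label{it:clopen} the set $\{x\in X:0\in D_n(x)\}$ is clopen;
    \item \label{it:length} every $D_n$-piece has length in $[2^n,2^{n+3})$;
    \item \label{it:roots} the words of the $D_n$-pieces have at most $2M_n$ different roots.
\end{enumerate}
\end{prop}

Since the $D_n$ are nested, we can label the pieces recursively.
The \emph{label} of the $D_0$-piece $[i,i+1)$ is $x_i$.
The label of a $D_{n+1}$-piece is the finite sequence of the labels of the $D_n$-pieces that compose it.
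Let $\cA_n$ be the set of labels of $D_n$-pieces, so that $\cA_0=\cA$ and $\cA_{n+1}\subseteq\cA_n^+$.
The next proposition is needed only for the bound on the alphabets.

\begin{prop} \label{prop:labels}
For the parsings $D_n$ constructed below, $\#\cA_n\leq6M_n^2\cdot\pcom(X)$.
\end{prop}

\subsection{Construction of the second parsing}

For a word $u$ with $1\leq|u|\leq2^n$, let $q_n(u)$ be the unique number in $[2^n,2^{n+1})$ of the form $2^h|u|$ with $h\geq0$.
Then $q_{n+1}(u)=2q_n(u)$.
In each $C_n$-block, with core $[s,e)$ and base $u$, we place \emph{extra cuts} at the positions
\begin{equation} \label{eq:extra}
    s+tq_n(u),\qquad\text{where } t\geq1\text{ and } s+(t+1)q_n(u)\leq e.
\end{equation}
The set $D_n(x)$ consists of $C_n(x)$ and all these extra cuts.

\subsection{Proof of Propositions \ref{prop:second} and \ref{prop:labels}}

\begin{proof}[Proof of Proposition \ref{prop:second}]
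Clearly $D_0(x)=\Z$, and $C_{n+1}(x)\subseteq D_n(x)$.
An extra cut of level $n+1$ lies in a core, to which we apply Item \ref{it:core} of Proposition \ref{prop:first}.
In the first case the cut is also an extra cut of level $n$, because $q_{n+1}(u)=2q_n(u)$.
In the second case it lies between two copies of $u$, so it belongs to $C_n(x)$.
Hence $D_{n+1}(x)\subseteq D_n(x)$.

Since $C_n$ has finite radius, the $C_n$-block containing $0$ and its type are locally constant functions of $x$.
This proves Item \ref{it:clopen}.

Consider a $C_n$-block $[i,e)$ with type $(\alpha,u)$ and core $[s,e)$, and let $q=q_n(u)$.
If $e-s<2q$, the block is a single piece, of length at least $2^n$ and less than $|\alpha|+2q$.
Otherwise, its first piece has word $\alpha u^{q/|u|}$, and the remaining ones are powers of $u$ with length in $[q,2q)$.
Item \ref{it:length} follows, as $2^n\leq q$ and $|\alpha|+2q<2^{n+3}$.

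The context of $i$ determines $(\alpha,u)$.
Since $s+2q<i+r_n$, it also determines which of the two cases occurs, and the word of the first piece in either case.
All the other pieces of the block have root $\mroot u$.
So each context accounts for at most two roots, which is Item \ref{it:roots}.
\end{proof}

\begin{lem} \label{lem:words}
The $C_n$-blocks have at most $M_n+M_n^2\cdot\pcom(X)$ different words.
\end{lem}
\begin{proof}
Write $r=r_n$.
The word of a block of length at most $2r$ is determined by the context of its left end, which accounts for at most $M_n$ words.

Let $[i,e)$ be a longer block, with word $\alpha u^k$, type $(\alpha,u)$ and core $[s,e)$.
Note that $|\alpha|+|u|\leq r$.
Extend the core by whole copies of $u$, as far as possible on both sides, to an interval $[s',e')$.
Then $x_{[s',e')}\in\Pow_X(u)$.

If $e'\geq e+r$, then $x_{[e-|u|-r,\,e+r)}$ has period $|u|$.
The windows of radius $r$ around $e$ and $e-|u|$ then carry the same word, so $e-|u|$ is a cut, although it is interior to the block.
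Thus $e'<e+r$.
In the same way, $s'\leq i-r$ would make $x_{[i-r,\,i+|u|+r)}$ periodic with period $|u|$, and $i+|u|$ would be a cut.
Thus $s'>i-r$.

Consequently, the context of $i$ determines $\alpha$, $u$ and $s-s'$, and the context of $e$ together with $u$ determines $e'-e$.
The word $\alpha u^k$ is therefore determined by two contexts and an element of $\Pow_X(u)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:labels}]
The label of a $D_n$-piece is determined by its word and by the $D_j$-cuts inside it, for $j<n$.
By Item \ref{it:inside} of Proposition \ref{prop:first}, the word of a $C_n$-block thus determines the labels of all its pieces.
We claim that its \emph{middle} pieces, that is, all but the first and the last, have the same label.
Each word of a block then accounts for at most three labels, and Lemma \ref{lem:words} concludes the proof because $\pcom(X)\geq1$.

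If there is a middle piece, the core contains several copies of the base $u$, which does not happen at level $0$.
Applying Item \ref{it:core} of Proposition \ref{prop:first} repeatedly, we find $m<n$ such that these copies are $C_m$-blocks, while the core is the core of a $C_j$-block with base $u$ for each $j\in(m,n]$.
Every middle piece has word $u^{q_n(u)/|u|}$.
For $j\leq m$, the $D_j$-cuts in each copy of $u$ depend only on $u$, again by Item \ref{it:inside}.
For $m<j<n$, formula \eqref{eq:extra} shows that the $D_j$-cuts in a middle piece are exactly the positions whose distance to its left end is a multiple of $q_j(u)$.
This proves the claim.
\end{proof}

\section{Main theorems}
\label{sec:main}

\subsection{An \texorpdfstring{$\cS$}{S}-adic sequence for every infinite minimal subshift}

\begin{theo} \label{theo:general}
Every infinite minimal subshift $X$ is generated by a recognizable $\cS$-adic sequence $\bsigma=(\sigma_n\colon\cA_{n+1}\to\cA_n^+)_{n\geq0}$ such that, for all $n\geq0$:
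\begin{enumerate}
    \item $\sigma_{[0,n)}(a)\in\cL(X)$ and $2^n\leq|\sigma_{[0,n)}(a)|<2^{n+3}$ for all $a\in\cA_n$;
    \item $|\sigma_n(a)|<16$ for all $a\in\cA_{n+1}$;
    \item if $c,g\geq0$ are integers and $(n,c,g)$ satisfies \eqref{eq:good}, then
    \[
        \#\mroot\sigma_{[0,n)}(\cA_n)\leq2^{g+c+1}
        \quad\text{and}\quad
        \#\cA_n\leq6\cdot4^{g+c}\cdot\pcom(X).
    \]
\end{enumerate}
\end{theo}
\begin{proof}
Let $\cA_n$ be the set of labels of $D_n$-pieces, and let $\sigma_n$ be the inclusion of $\cA_{n+1}$ in $\cA_n^+$.
Then $\sigma_{[0,n)}$ sends the label of a $D_n$-piece to its word, so Item (1) follows from Proposition \ref{prop:second}.
A $D_{n+1}$-piece contains fewer than $2^{n+4}/2^n=16$ pieces of $D_n$.
This gives Item (2) and shows, by induction, that each $\cA_n$ is finite.
Item (3) follows from Propositions \ref{prop:bound}, \ref{prop:second} and \ref{prop:labels}.

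By Item (1), the words $\sigma_{[0,n)}(a)$ belong to $\cL(X)$ and their lengths tend to infinity with $n$.
Since $X$ is minimal, their factors are exactly the words of $\cL(X)$.
Hence $\bsigma$ generates $X$.

It remains to check recognizability.
Let $U_n=\{x\in X:0\in D_n(x)\}$.
For $x\in U_n$, let $\lambda_n(x)\in\cA_n^\Z$ be the sequence of labels of the $D_n$-pieces of $x$, the piece starting at $0$ having index $0$.
Then $\sigma_{[0,n)}(\lambda_n(x))=x$.
By Item \ref{it:clopen} of Proposition \ref{prop:second}, $U_n$ is compact and $\lambda_n$ is continuous, so the shift-invariant set $\lambda_n(U_n)$ is a subshift.
Every word $\sigma_{[n,m)}(a)$ occurs in it, and therefore $X^{(n)}_{\bsigma}\subseteq\lambda_n(U_n)$.

Suppose that $x=S^k\sigma_{[0,n)}(y)$ with $y\in X^{(n)}_{\bsigma}$ and $0\leq k<|\sigma_{[0,n)}(y_0)|$.
Write $y=\lambda_n(x')$ with $x'\in U_n$.
Then $x=S^kx'$, and $k$ lies in the piece of $x'$ that starts at $0$.
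So $-k$ is the largest nonpositive element of $D_n(x)$, and $y=\lambda_n(S^{-k}x)$.
Both $k$ and $y$ are thus determined by $x$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems \ref{theo:L} and \ref{theo:NSL}]
We first build the $\cS$-adic sequences.
If $X$ is finite, it is the orbit of a periodic point $\cdots uuu\cdots$.
We may then take $\cA_n=\{a\}$ for $n\geq1$, $\sigma_0(a)=u$, and $\sigma_n(a)=aa$ for $n\geq1$.
Assume from now on that $X$ is infinite, and let $\bsigma$ be given by Theorem \ref{theo:general}.
It satisfies $(\cP_2)$ and $(\cP_3)$ for any $d\geq16$.

If $\limsup_m p_X(m)/m<\infty$, there is an integer $c\geq0$ with $p_X(m)\leq2^cm$ for all $m\geq1$.
Choose $g$ with $2^g\geq56(g+c+4)$.
Then \eqref{eq:good} holds for every $n$, and $\bsigma$ has all the properties in Theorem \ref{theo:L} with $d=6\cdot4^{g+c}$.

If $\liminf_m p_X(m)/m<\infty$, there is an integer $c\geq1$ with $p_X(m)\leq2^{c-1}m$ for infinitely many $m$.
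Rounding $m$ down to a power of two, we get $p_X(2^h)\leq2^{h+c}$ for infinitely many $h$.
With $g$ chosen as before, \eqref{eq:good} holds for infinitely many levels $0<n_1<n_2<\cdots$.
Put $n_0=0$ and consider the sequence $(\sigma_{[n_j,n_{j+1})})_{j\geq0}$.
It generates $X$, by Item (1) of Theorem \ref{theo:general} and minimality.
It is recognizable, because its subshift of level $j$ is contained in $X^{(n_j)}_{\bsigma}$.
It therefore has all the properties in Theorem \ref{theo:NSL} with $d=\max\{\#\cA,6\cdot4^{g+c}\}$.
\medskip

Conversely, let $\bsigma$ generate $X$ and satisfy $(\cP_1)$ and $(\cP_2)$.
Let $W_n=\sigma_{[0,n)}(\cA_n)$, and let $\ell_n$ and $L_n$ be the minimal and maximal lengths in $W_n$.
The sequence $(\ell_n)$ is nondecreasing, $(L_n)$ is unbounded because $X$ is nonempty, and $L_n\leq d\ell_n$.
Hence $\ell_n\to\infty$.

Every word of $\cL(X)$ extends to arbitrarily long ones, so it occurs in words of $W_{n'}$ for arbitrarily large $n'$.
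In particular, for each $n$ it occurs in a concatenation of words of $W_n$.
If its length is $m\leq\ell_n$, there are two possibilities.
It may lie inside one word of $W_n$, and then it is determined by a root and a starting position.
Otherwise it crosses exactly one boundary between two words of $W_n$, and then it is determined by two roots and the position of the boundary.
By $(\cP_1)$,
\begin{equation} \label{eq:converse}
    p_X(m)\leq dL_n+d^2m\qquad\text{for all } m\leq\ell_n.
\end{equation}
Taking $m=\ell_n$ gives $p_X(\ell_n)\leq2d^2\ell_n$, so $\liminf_m p_X(m)/m<\infty$.

Suppose that $(\cP_3)$ also holds.
Given $m\geq2$, let $n$ be the least integer with $\ell_n\geq m$.
Then $n\geq1$ and $L_n\leq dL_{n-1}\leq d^2\ell_{n-1}<d^2m$.
Now \eqref{eq:converse} gives $p_X(m)\leq(d^3+d^2)m$.
\end{proof}

\begin{rema}
The least $g$ with $2^g\geq56(g+c+4)$ satisfies $2^g=O(c+1)$.
If $p_X(m)\leq\kappa m$ for all $m$, with $\kappa\geq2$, we can take $c=\lceil\log_2\kappa\rceil$.
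Theorem \ref{theo:general} then gives the bound $O(\kappa\log\kappa)$ on the number of roots announced in the introduction.
\end{rema}

\end{document}
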